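\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\opt}{\mathrm{opt}}

\title{A Note on an Ascending Auction for\\ Weighted Nash Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Feng and Li \cite{FL25}: weighted Nash Social Welfare with additive valuations can be approximated within $e^{1/e}+\epsilon$ in deterministic polynomial time. The earlier proofs \cite{FL25,FHL26} solve a linear program, round it by the Shmoys--Tardos procedure, and analyze the result through envy-freeness among copies of an agent. Our proof needs none of these steps.

The algorithm is a single loop. An agent whose bundle is worth less than her best bang-per-buck ratio takes an item attaining that ratio, and the price of the item goes up by a fixed amount. The factor $e^{1/e}$ comes from an elementary inequality between the logarithm and its tangent line through the origin.
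\end{abstract}

\section{Introduction}

An instance of the weighted Nash Social Welfare problem with additive valuations consists of a set $\calA$ of $n$ agents, a set $\calG$ of $m$ indivisible items, weights $w_i\geq 0$ that sum to $1$, and values $v_{ij}\geq 0$ for $i\in\calA$ and $j\in\calG$. All numbers are rational and given in binary. Agent $i$ values a bundle $S\subseteq\calG$ at $v_i(S):=\sum_{j\in S}v_{ij}$. We look for a partition $(S_i)_{i\in\calA}$ of the items that maximizes
\[
    \prod_{i\in\calA}v_i(S_i)^{w_i},
\]
and we write $\opt$ for the maximum. The problem is called unweighted if every weight is $1/n$. The objective comes from bargaining theory \cite{Nas50}, where the weights model unequal bargaining power \cite{Kal77}.

Even the unweighted problem is APX-hard, as shown by Lee \cite{Lee17}. Its first constant approximation is due to Cole and Gkatzelis \cite{CG15}, who round a spending-restricted market equilibrium. Barman, Krishnamurthy and Vaish \cite{BKV18} reached $e^{1/e}+\epsilon\approx 1.445+\epsilon$ with a combinatorial algorithm. Their analysis rests on the fact that, for identical agents, an allocation that is envy-free up to one item (EF1) is within $e^{1/e}$ of the optimum. Recently, Viswanathan \cite{Vis26} obtained a randomized $(e^{1/e}-c)$-approximation for a small constant $c>0$. These guarantees are all for equal weights.

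For arbitrary weights, Brown, Laddha, Pittu and Singh \cite{BLP24} achieved a ratio that grows with the divergence of $w$ from the uniform vector. Feng and Li \cite{FL25} then obtained $e^{1/e}+\epsilon$. They solve a configuration LP by the ellipsoid method with a knapsack separation oracle, and round it with the algorithm of Shmoys and Tardos \cite{ST93}. They bound the loss by applying the EF1 theorem of \cite{BKV18} to many copies of one agent. The same LP later led to constant ratios for submodular valuations \cite{FHLZ25,BFH25}.

The simplest previous proof that we know of is due to Feng, Hu and Li \cite{FHL26}. They replace the configuration LP by a convex program, which they discretize into an LP of polynomial size, and they shorten the proof of the EF1 theorem. Their proof keeps the LP solver, the Shmoys--Tardos rounding, its derandomization through a decomposition into matchings, and the auxiliary instance with copies of an agent.

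\subsection{Our Result and Techniques}

We reprove the main theorem of \cite{FL25} in full.

\begin{theorem}[Feng and Li \cite{FL25}]\label{thm:main}
Given $\epsilon>0$ and an instance of weighted Nash Social Welfare with additive valuations, one can deterministically compute an allocation of value at least $\opt/(e^{1/e}+\epsilon)$, in time polynomial in the input size and $1/\epsilon$.
\end{theorem}

Our algorithm is an ascending auction that only ever moves whole items, so there is no relaxation to solve and nothing to round. The proof invokes no earlier result, apart from a bipartite matching test for whether $\opt=0$.

The argument has two parts. First, for any \emph{target} $t>0$, the function $\ln(v_i(S)/t)$ is bounded from above by an additive function $\sum_{j\in S}\psi(v_{ij}/t)$. We observe that this bound is tight up to $1/e$ whenever $S$ is worth at least $t$, but at most $t$ once one item is removed. Second, additive functions are easy to optimize, since each item should go to its highest bidder. An auction in which an agent buys one item at a time, and only while she is below her target, finds suitable targets and bundles together.

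Several ingredients come from earlier work. The additive upper bound is that of \cite{FHL26}: their linear function $g_i(x_i,h)$ equals $\ln t+\sum_j x_{ij}\psi(v_{ij}/t)$ at $h=et$. Raising prices and moving whole items of maximum bang-per-buck, until a condition holds up to one item, is the approach of \cite{BKV18} for equal weights. Auctions with a fixed price increment are classical \cite{DGS86,Ber88}. Garg, Husi\'c and V\'egh \cite{GHV19} used an auction to compute a fractional equilibrium, which they round for the unweighted problem. Finally, comparing each agent's value with her share of a dual solution, while items move to their highest bidders, is the method of Chakrabarty and Goel \cite{CG10} for budgeted allocation. Kell and Sun \cite{KS21} extended it to a smoothed version of weighted Nash Social Welfare, in which every agent starts with a fraction of her favorite item for free. What we add is the tightness of the additive bound on individual bundles, and an auction that produces such bundles.

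\section{$(e^{1/e}+\epsilon)$-Approximation Using an Ascending Auction}

Agents of weight $0$ do not affect the objective, so we discard them. We scale the values to be integers. If the agents cannot be matched to distinct items that they value positively, then $\opt=0$ and every allocation is optimal. We may therefore assume that $\opt\geq 1$; in particular, every agent values some item positively. Decreasing $\epsilon$ if necessary, we also assume that $1/\epsilon$ is a positive integer. Set
\[
    \delta:=\frac{\epsilon}{9m}\qquad\text{and}\qquad V:=\max_{i\in\calA}v_i(\calG).
\]
We use the convention $\ln 0=-\infty$. Section~\ref{sec:proxy} proves the inequality behind the ratio, Section~\ref{sec:auction} states the auction, and Section~\ref{sec:analysis} analyzes it.

\subsection{The Additive Bound}\label{sec:proxy}

The line $z/e$ is tangent to $\ln z$ at $z=e$. Let $\psi$ follow the line up to that point and the logarithm afterwards:
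\[
    \psi(z):=\begin{cases} z/e & \text{if } 0\leq z\leq e,\\ \ln z & \text{if } z\geq e,\end{cases}
    \qquad\text{so that}\qquad
    \psi^{-1}(x)=\begin{cases} ex & \text{if } 0\leq x\leq 1,\\ e^x & \text{if } x\geq 1.\end{cases}
\]
The function $\psi$ is increasing and concave, and $\ln z\leq\psi(z)\leq z/e$. Since $z\psi'(z)\leq 1$, it also satisfies
\begin{equation}\label{eq:lipschitz}
    \psi(e^{\delta}z)\leq\psi(z)+\delta\qquad\text{for all } z\geq 0.
\end{equation}

\begin{lemma}\label{lem:psi}
Let $(z_j)_{j\in S}$ be finitely many non-negative numbers with sum $z$.
\begin{enumerate}
    \item[(a)] We have $\sum_{j\in S}\psi(z_j)\geq\ln z$.
    \item[(b)] If deleting at most one of the numbers leaves a sum of at most $1$, then
    \[
        \sum_{j\in S}\psi(z_j)\leq\ln\max\{1,z\}+\frac1e.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\psi$ is concave and $\psi(0)=0$, it is subadditive. Thus $\sum_j\psi(z_j)\geq\psi(z)\geq\ln z$.

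(b) If $z\leq e$, the left side equals $z/e$. This is at most $1/e$ for $z\leq 1$. It is at most $\ln z+1/e$ for $1\leq z\leq e$, because the logarithm has slope at least $1/e$ on $[1,e]$. If $z>e$, the deleted number contributes at most $\psi(z)=\ln z$. The others contribute at most $1/e$ in total, because $\psi(z_j)\leq z_j/e$.
\end{proof}

\subsection{The Auction}\label{sec:auction}

The auction maintains disjoint bundles $S_i$ and a price $p_j>0$ for each item. We write $p(S):=\sum_{j\in S}p_j$. The current prices determine the \emph{bang-per-buck} $r_{ij}$ of item $j$ for agent $i$, and the \emph{target} $t_i$ of agent $i$:
\[
    r_{ij}:=\frac{v_{ij}}{\psi^{-1}(p_j/w_i)},\qquad\qquad t_i:=\max_{j\in\calG}r_{ij}>0.
\]
If we think of $w_i\psi(v_{ij}/t)$ as the bid of agent $i$ for item $j$ at target $t$, then $t_i$ is the largest target at which one of her bids meets the price.

\begin{center}
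\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
    \item Start with $S_i=\emptyset$ for every agent and $p_j=\delta$ for every item.
    \item While some agent $i$ has $v_i(S_i)<t_i$, let her \emph{buy} an item $j$ with $r_{ij}=t_i$: take $j$ from its current holder, if any, put it in $S_i$, and raise $p_j$ by $\delta$.
    \item Hand out the unsold items arbitrarily and return the allocation.
\end{enumerate}
\end{minipage}}
\end{center}

An agent may buy an item she already holds, which just raises its price. Prices never fall, so \emph{targets never rise}.

The numbers $r_{ij}$ are in general irrational, so we allow the comparisons in Step~2 to be slightly inexact. The analysis needs only the following two properties, both of which hold for the exact auction.
\begin{enumerate}
    \item[(P1)] Just before agent $i$ buys item $j$, we have $v_i(S_i)\leq t_i\leq e^{\delta}r_{ij}$.
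    \item[(P2)] When the loop ends, every agent $i$ has $t_i\leq e^{\delta}v_i(S_i)$.
\end{enumerate}

\begin{theorem}\label{thm:time}
Every run satisfying (P1) makes at most $\frac m\delta\big(1+\ln\frac V\delta\big)$ purchases. A complete run satisfying (P1) and (P2) can be computed deterministically in time polynomial in the input size and $1/\epsilon$.
\end{theorem}

We prove this in Section~\ref{sec:time}, using the same invariant that gives the approximation ratio.

\subsection{The Analysis}\label{sec:analysis}

Fix a run satisfying (P1). The next lemma says that prices bound the value of every bundle, and that the bound is nearly tight for the bundle an agent holds, once she has reached her target.

\begin{lemma}\label{lem:agent}
Initially and after every purchase, each agent $i$ satisfies
\begin{align}
    w_i\ln t_i+p(S)&\geq w_i\ln v_i(S)\qquad\text{for all } S\subseteq\calG,\label{eq:lower}\\
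    w_i\ln t_i+p(S_i)&\leq w_i\ln\max\{t_i,v_i(S_i)\}+\frac{w_i}{e}+2\delta|S_i|.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
For every item $j$, the inequality $r_{ij}\leq t_i$ rearranges to $p_j\geq w_i\psi(v_{ij}/t_i)$. Summing over $j\in S$ and using Lemma~\ref{lem:psi}(a) gives $p(S)\geq w_i\ln(v_i(S)/t_i)$, which is \eqref{eq:lower}.

Inequality \eqref{eq:upper} is clear if $S_i=\emptyset$. Otherwise, let $\ell$ be the item of the most recent purchase by $i$, and let $\tau\geq t_i$ be her target just before that purchase. She has only lost items since then, possibly including $\ell$. So (P1) gives $v_i(S_i\setminus\{\ell\})\leq\tau$.

Now take any $j\in S_i$. Its most recent buyer is $i$. Just before she last bought it, its price was $p_j-\delta$ and her target was at least $\tau$. By (P1),
\[
    \tau\leq\frac{e^{\delta}v_{ij}}{\psi^{-1}\big((p_j-\delta)/w_i\big)}.
\]
Solving for $p_j$, and then using \eqref{eq:lipschitz} and $w_i\leq 1$, we get
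\[
    p_j\leq w_i\psi(e^{\delta}v_{ij}/\tau)+\delta\leq w_i\psi(v_{ij}/\tau)+2\delta.
\]
Since $v_i(S_i\setminus\{\ell\})\leq\tau$, Lemma~\ref{lem:psi}(b) applies to the numbers $(v_{ij}/\tau)_{j\in S_i}$. Hence
\[
    p(S_i)\leq w_i\ln\max\Big\{1,\frac{v_i(S_i)}{\tau}\Big\}+\frac{w_i}{e}+2\delta|S_i|.
\]
Replacing $\tau$ by $t_i\leq\tau$ can only increase the right side. Adding $w_i\ln t_i$ to both sides then gives \eqref{eq:upper}.
\end{proof}

We sum \eqref{eq:lower} over the bundles of an optimal allocation, and \eqref{eq:upper} over all agents. An item that nobody holds has never been bought, so its price is still $\delta$. As the weights sum to $1$, the following invariant holds throughout the loop:
\begin{equation}\label{eq:invariant}
    \ln\opt\;\leq\;\sum_{i\in\calA}w_i\ln t_i+p(\calG)\;\leq\;\sum_{i\in\calA}w_i\ln\max\{t_i,v_i(S_i)\}+\frac1e+2m\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
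Take the run provided by Theorem~\ref{thm:time}. When the loop ends, (P2) gives $\max\{t_i,v_i(S_i)\}\leq e^{\delta}v_i(S_i)$ for every $i$. Since $(2m+1)\delta\leq\epsilon/3$, the invariant yields
\[
    \opt\leq e^{1/e}\cdot e^{\epsilon/3}\cdot\prod_{i\in\calA}v_i(S_i)^{w_i}.
\]
For $\epsilon\leq 1$ we have $e^{1/e}e^{\epsilon/3}\leq e^{1/e}(1+\epsilon/2)\leq e^{1/e}+\epsilon$. Step~3 cannot decrease the product.
\end{proof}

As a side remark, \eqref{eq:lower} says that $\alpha_j=p_j$ and $\beta_i=w_i\ln t_i$ form a feasible solution to the dual of the configuration LP of \cite{FL25}. So our guarantee, like theirs, holds even against the value of that LP.

\section{Running the Auction in Polynomial Time: Proof of Theorem~\ref{thm:time}}\label{sec:time}

We first count the purchases. An agent who buys at a very high price must have a tiny target, and the invariant rules this out.

\begin{lemma}\label{lem:price}
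In a run satisfying (P1), an item $j$ is bought only when $p_j\leq 1+\ln(V/\delta)$.
\end{lemma}

\begin{proof}
Suppose agent $i$ is about to buy $j$. We may assume $p_j\geq 1$. Then $p_j/w_i\geq 1$, so $r_{ij}=v_{ij}e^{-p_j/w_i}$. By (P1) and $e^{\delta}\leq 1/\delta$,
\[
    \max\{t_i,v_i(S_i)\}\leq e^{\delta}r_{ij}\leq\frac V\delta\, e^{-p_j/w_i}.
\]
Every other agent $k$ has $\max\{t_k,v_k(S_k)\}\leq V/\delta$, because prices are at least $\delta$, weights are at most $1$, and $\psi^{-1}(x)\geq x$. Substituting these bounds into \eqref{eq:invariant} gives
\[
    0\leq\ln\opt\leq\ln\frac V\delta-p_j+\frac1e+2m\delta.
\]
The lemma follows, as $1/e+2m\delta\leq 1/e+2/9<1$.
\end{proof}

The $s$-th purchase of an item takes place at price $s\delta$. So each item is bought at most $\frac1\delta\big(1+\ln\frac V\delta\big)$ times, which proves the first claim of Theorem~\ref{thm:time}.
\medskip

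It remains to carry out one iteration with finite precision. We work with logarithms, so that very small weights cause no difficulty. By definition,
\[
    \ln r_{ij}=\begin{cases}\ln(w_iv_{ij}/p_j)-1 & \text{if } p_j\leq w_i,\\ \ln v_{ij}-p_j/w_i & \text{if } p_j\geq w_i.\end{cases}
\]
Prices are multiples of $\delta$ and are bounded by Lemma~\ref{lem:price}, so all rational numbers here have polynomial size. In polynomial time we can therefore compute rational estimates $a_{ij}$ of $\ln r_{ij}$ and $b_i$ of $\ln v_i(S_i)$ with additive error at most $\delta/4$, recording $\ln 0$ exactly as $-\infty$. Then $a_i:=\max_j a_{ij}$ is within $\delta/4$ of $\ln t_i$.

If some agent $i$ has $b_i\leq a_i-\delta/2$, we let her buy an item $j$ with $a_{ij}=a_i$. Property (P1) holds because
\[
    \ln v_i(S_i)\leq a_i-\frac\delta4\leq\ln t_i\leq a_i+\frac\delta4\leq\ln r_{ij}+\frac\delta2.
\]
If there is no such agent, we end the loop. Property (P2) holds because every $i$ then has
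\[
    \ln t_i\leq a_i+\frac\delta4<b_i+\frac{3\delta}4\leq\ln v_i(S_i)+\delta.
\]
Each iteration takes polynomial time, and there are $O\big(\frac{m^2}{\epsilon}\log\frac{2mV}{\epsilon}\big)$ of them. Theorem~\ref{thm:time} follows. \qed

\end{document}
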